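\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\di}{_{(1)}}
\newcommand{\dii}{_{(2)}}
\newcommand{\diii}{_{(3)}}
\newcommand{\ui}{^{(1)}}
\newcommand{\uii}{^{(2)}}
\newcommand{\lu}{\leftharpoonup}
\newcommand{\ld}{\leftharpoondown}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\Upsilon}

\title{\bf A short proof of the twist theorem\\ for Hopf algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"ohm proved that all antipodes of a left bialgebroid are obtained from any
one of them by `twists', which are generalized characters. We show that both
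directions of this theorem follow by cancelling one invertible operator, the
cyclic operator of degree two, from one equation. The proof keeps the original
axioms of antipodes and of twists and assumes nothing beyond the definition of
a bialgebroid. It also shows that the third twist axiom follows from the first
two. As an application we shorten B\"ohm's construction of an antipode from a
non-degenerate integral.
\end{abstract}

\section{Introduction}

Replacing the ground field of a bialgebra by an arbitrary ring $L$ leads to
Takeuchi's $\times_L$-bialgebras \cite{T}, now usually called bialgebroids. Our
conventions are those of \cite{B}, except that we drop the subscript $L$ from
the structure maps and write composition as juxtaposition.

\begin{defi}\label{bgd}
A \emph{left bialgebroid} $\A_L=(A,L,s,t,\gamma,\pi)$ is given by unital rings
$A$ and $L$, ring homomorphisms $s:L\to A$ and $t:L^{op}\to A$ with commuting
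images, and an $L$-coring structure $(\gamma,\pi)$ on the bimodule
$l\cdot a\cdot l'=s(l)t(l')a$. Writing $\gamma(a)=a\di\ot a\dii$, one requires
\begin{gather}
a\di t(l)\ot a\dii=a\di\ot a\dii s(l),\label{tak}\\
\gamma(1)=1\ot1,\qquad \gamma(ab)=\gamma(a)\gamma(b),\qquad \pi(1)=1,\qquad
\pi(a\,s\pi(b))=\pi(ab)=\pi(a\,t\pi(b)).\notag
\end{gather}
\end{defi}

A Hopf algebroid in the sense of B\"ohm and Szlach\'anyi \cite{B,BSz} is a left
bialgebroid with a bijective antipode. The antipode is not determined by the
bialgebroid. Already for a Hopf algebra it can be deformed by a character, as
in the work of Connes and Moscovici \cite{CM}. B\"ohm's twist theorem
\cite[Theorem 4.2]{B} says that a suitable generalization of this deformation
accounts for all antipodes.

The proof in \cite{B} verifies the antipode axioms one by one for the twisted
map. For the converse it constructs the right bialgebroids of two antipodes,
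compares the resulting inverses of two Galois maps, and checks invertibility
and the three twist axioms separately. D\k{a}browski, Landi and Zanchettin gave
a second proof \cite[Section 2]{DLZ}. It also treats the two directions
separately, and it is preceded by the inversion of the Galois maps and by a
lemma on the right coproduct. It starts from the later axioms of
\cite[Definition 4.1]{BSz}, whose equivalence to the original ones is part of
\cite[Proposition 4.2]{BSz}, and it leaves out the third twist axiom.

Our proof rests on the operator
\[
\tau_S(x\ot y)=S(x)\di y\ot S(x)\dii .
\]
For an anti-automorphism $S$ compatible with the base ring, the antipode axioms
amount to $\tau_S\gamma(a)=1\ot S(a)$, and this identity makes $\tau_S$
invertible. If it holds for $S$, then the same identity for $S\varphi$ reads
\[
\tau_S\,(\varphi\ot\id)\,\gamma=\tau_S\,\gamma\,\varphi .
\]
Cancelling $\tau_S$ proves both directions at once. No right bialgebroid is
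constructed. The twist is invertible, unital and multiplicative simply because
$\varphi$ is a ring automorphism.

The tools are known. The map $\tau_S$ is the Connes--Moscovici cyclic operator
\cite{CM,CM2} in degree two. Up to applying $S$ to one factor it is one of the
Galois maps used in \cite{B}, which go back to Schauenburg \cite{Sch}. The
identity $\tau_S\gamma(a)=1\ot S(a)$ is one of the two identities in
\cite[Definition 4.1]{BSz}. It is also an axiom of Khalkhali and Rangipour
\cite{KR}, who determined its solutions on a Hopf algebra and deduced
$\tau_S^3=\id$ from it when $S^2=\id$. Our computation of $\tau_S^3$ is theirs
without that assumption, and for Hopf algebroids the resulting formula is due
to Kowalzig and Posthuma \cite{KP}. What we contribute is the use of this
operator to obtain the original axioms, the twist theorem and the third twist
axiom in a few lines each. The redundancy of that axiom can also be inferred by
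comparing the theorems of \cite{B} and \cite{DLZ}; here it is proved directly.

Section \ref{sbgd} fixes notation and Section \ref{shopf} reduces the antipode
axioms to one identity. The twist theorem is proved in Section \ref{stwist},
with no finiteness or flatness hypothesis and no appeal to outside results.
Section \ref{sint} contains the application to integrals.

\section{Bialgebroids}\label{sbgd}

We specify a tensor square of $A$ by the relation imposed on
$A\ot_{\mathbb Z}A$. The coproduct takes values in
\[
M:\qquad t(l)x\ot y=x\ot s(l)y .
\]
Elements of $M$ can be multiplied factorwise by any $x\ot y$ on the right and,
by \eqref{tak}, by any $\gamma(a)$ on the left. Note that
$\gamma s(l)=s(l)\ot1$ and $\gamma t(l)=1\ot t(l)$.

The dual ring $\A_*$ consists of the additive maps $g:A\to L$ with
$g(t(l)a)=g(a)l$. Its unit is $\pi$. Its action on $A$ and its product are
\[
a\lu g=\varphi_g(a):=s(g(a\di))\,a\dii ,\qquad (g*h)(a):=h(a\lu g).
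\]
An additive map $\varphi:A\to A$ is \emph{colinear} if
$\varphi(t(l)a)=t(l)\varphi(a)$ and $\gamma\varphi=(\varphi\ot\id)\gamma$. We
recall a standard fact about corings \cite{BW}.

\begin{lemma}\label{dual}
The map $g\mapsto\varphi_g$ is a bijection from $\A_*$ onto the set of colinear
maps, with inverse $\varphi\mapsto\pi\varphi$. The element $g$ is invertible if
and only if $\varphi_g$ is bijective, and then
$\varphi_{g^{-1}}=\varphi_g^{-1}$.
\end{lemma}

\begin{proof}
The map $\varphi_g$ is colinear since $\gamma$ is a coassociative bimodule map.
The counit laws give $\pi\varphi_g(a)=g(a\di)\pi(a\dii)=g(a)$ and, for colinear
$\varphi$, also $s\pi\varphi(a\di)\,a\dii=\varphi(a)$. Now $\varphi_\pi=\id$,
and $g*h=\pi\varphi_h\varphi_g$ gives $\varphi_{g*h}=\varphi_h\varphi_g$. The
last claim follows because the inverse of a colinear bijection is colinear.
\end{proof}

\section{Hopf algebroids}\label{shopf}

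Call an anti-automorphism $S$ of the ring $A$ \emph{admissible} if $St=s$ and
$Ss(L)=t(L)$. For such an $S$ consider the tensor square
\[
N:\qquad x\,Ss(l)\ot y=x\ot y\,s(l),
\]
denoted by $A^R\ot{}^R\!A$ in \cite{B}. The rule $x\ot y\mapsto S(y)\ot S(x)$
carries the relations of $M$ onto those of $N$ and those of $N$ onto those of
$M$. So it defines bijections $\Sigma:M\to N$ and $\Sigma':N\to M$. Put
\[
\gamma_R:=\Sigma\gamma S^{-1},\qquad \gamma_R(a)=a\ui\ot a\uii .
\]
The following are the conditions for which the twist theorem is stated in
\cite{B}.\footnote{The equality $Ss(L)=t(L)$ is not listed separately in
\cite{B}, but it is no extra assumption. Condition \eqref{A1} at $a=s(l)$ gives
$Ss(L)\subseteq t(L)$. Condition \eqref{A2} is written there as
$\Sigma\gamma S^{-1}=\Sigma'^{-1}\gamma S$, so $\Sigma'\Sigma=S^2\ot S^2$ is
bijective on $M$. Its inverse turns $1\ot s(l)=t(l)\ot1$ into
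$1\ot S^{-1}t(l)=S^{-2}t(l)\ot1$, and applying $x\ot y\mapsto s\pi(x)y$ gives
$S^{-1}t(l)\in s(L)$.}

\begin{defi}\label{antipode}
An admissible $S$ is an \emph{antipode}, and $(\A_L,S)$ is a \emph{Hopf
algebroid}, if
\begin{align}
S(a\di)a\dii&=t\pi S(a),\label{A1}\\
\Sigma'\Sigma\,\gamma&=\gamma S^2,\label{A2}\\
(\gamma_R\ot\id)\gamma&=(\id\ot\gamma)\gamma_R,\label{A3}\\
(\id\ot\gamma_R)\gamma&=(\gamma\ot\id)\gamma_R.\label{A4}
\end{align}
\end{defi}

For admissible $S$ define
\[
\tau=\tau_S:M\to M,\qquad x\ot y\mapsto\gamma(Sx)\,(y\ot1).
\]
This is well defined because $\gamma(S(t(l)x))=\gamma(Sx)(s(l)\ot1)$.

\begin{prop}\label{one}
An admissible $S$ is an antipode if and only if
\begin{equation}\label{star}
\tau_S\gamma(a)=1\ot S(a)\qquad\text{for all }a\in A.
\end{equation}
In this case $\tau_S$ is bijective.
\end{prop}

\begin{proof}
Put $P:=\tau\Sigma^{-1}$, so that $P(x\ot y)=y\di S^{-1}(x)\ot y\dii$.

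\emph{Only if part.} Condition \eqref{A1} at $S^{-1}(a)$ says
$a\uii S^{-1}(a\ui)=t\pi(a)$. Hence, by \eqref{A3},
\[
\tau\gamma S^{-1}(a)=P\gamma_R(a)
=(a\di)\uii\,S^{-1}\big((a\di)\ui\big)\ot a\dii=t\pi(a\di)\ot a\dii=1\ot a .
\]

\emph{If part.} Applying $x\ot y\mapsto t\pi(y)x$ to \eqref{star} gives
\eqref{A1}. By \eqref{star} we also have
\[
\tau\big(\gamma(a)(x\ot y)\big)=\gamma(Sx)\,\tau\gamma(a)\,(y\ot1)
=\gamma(Sx)\,(y\ot Sa).
\]
Therefore $\tau$ acts as follows:
\[
\begin{array}{ccccccc}
x\ot y&\mapsto&\gamma(Sx)(y\ot1)&\mapsto&\gamma(Sy)(1\ot S^2x)
&\mapsto&S^2x\ot S^2y,\\[3pt]
\gamma(a)&\mapsto&1\ot Sa&\mapsto&Sa\ot1&\mapsto&\gamma(S^2a).
\end{array}
\]
The first row shows that $\tau^3=\Sigma'\Sigma$, so $\tau$ is bijective. The
second row then gives \eqref{A2}.

Let $Q:=\tau^2\Sigma^{-1}$. The two rows show that
\[
Q(x\ot y)=x\di\ot x\dii S(y),\qquad P\gamma_R(a)=1\ot a,\qquad
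Q\gamma_R(a)=a\ot1 .
\]
The bijection $P$ commutes with left multiplication by $t(l)$ on the second
factor and, by coassociativity, with applying $\gamma$ to that factor. So
$P\ot\id$ is a well defined bijection which sends both sides of \eqref{A3},
evaluated at $a$, to $1\ot a\di\ot a\dii$. Likewise $Q$ commutes with $s(l)$
and $\gamma$ on the first factor, and the bijection $\id\ot Q$ sends both sides
of \eqref{A4} to $a\di\ot a\dii\ot1$.
\end{proof}

\section{Twists of the antipode}\label{stwist}

\begin{defi}[{\cite[Definition 4.1]{B}}]
A \emph{twist} of a Hopf algebroid $(\A_L,S)$ is an invertible $g\in\A_*$ such
that, for all $a,b\in A$,
\begin{enumerate}
\item[i)] $1\lu g=1$,
\item[ii)] $(a\lu g)(b\lu g)=ab\lu g$,
\item[iii)] $(S(a\di)\lu g)\ot a\dii=S(a\di)\ot(a\dii\lu g^{-1})$.
\end{enumerate}
Here $g^{-1}$ is the inverse in $\A_*$, and iii) is an equation in
\[
T:\qquad x\,s(l)\ot y=x\ot sg^{-1}s(l)\,y .
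\]
\end{defi}

\begin{theorem}[B\"ohm]\label{main}
Let $S$ be an antipode of the left bialgebroid $\A_L$. A map $S':A\to A$ is an
antipode of $\A_L$ if and only if there is a twist $g$ of $(\A_L,S)$ with
$S'(a)=S(a\lu g)$ for all $a\in A$. The twist is unique, namely
$g=\pi S^{-1}S'$.
\end{theorem}

\begin{proof}
By Lemma \ref{dual}, the invertible $g$ satisfying i) and ii) correspond
bijectively to the colinear ring automorphisms $\varphi=\varphi_g$ of $A$, with
$g=\pi\varphi$. For these $\varphi s=sgs$ and $\varphi^{-1}s=sg^{-1}s$, so they
satisfy
\begin{equation}\label{base}
\varphi t=t,\qquad \varphi s(L)=s(L).
\end{equation}

\emph{If and only if part.} The admissible maps are exactly the maps
$S\varphi$, where $\varphi$ is a ring automorphism satisfying \eqref{base}. The
two sides of \eqref{star} for $S\varphi$ are
\[
\tau_{S\varphi}\,\gamma(a)=\tau_S\big((\varphi\ot\id)\gamma(a)\big)
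\qquad\text{and}\qquad
1\ot S\varphi(a)=\tau_S\big(\gamma\varphi(a)\big).
\]
Since $\tau_S$ is injective, Proposition \ref{one} shows that $S\varphi$ is an
antipode if and only if $\varphi$ is colinear.

\emph{Condition iii).} It remains to see that iii) holds for every colinear
ring automorphism $\varphi=\varphi_g$. As $sg^{-1}s=\varphi^{-1}s$, the rule
$x\ot y\mapsto S^{-1}(x)\ot\varphi(y)$ is a bijection $T\to M$. Followed by
$\tau_S$, it gives the bijection $x\ot y\mapsto x\di\varphi(y)\ot x\dii$. This
sends the right hand side of iii) to $\tau_S\gamma(a)$. Since $\varphi$ is
colinear and multiplicative, it sends the left hand side to
$(\varphi\ot\id)\tau_S\gamma(a)$. By \eqref{star}, both are equal to
$1\ot S(a)$.
\end{proof}

In particular, let $(\A_L,S)$ and $(\A'_{L'},S')$ be Hopf algebroids and let
$\Phi:A\to A'$ underlie an isomorphism of their left bialgebroids. Then
$\Phi^{-1}S'\Phi$ is an antipode of $\A_L$, so $S'\Phi(a)=\Phi S(a\lu g)$ for a
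unique twist $g$.

\section{The antipode of a non-degenerate integral}\label{sint}

Proposition \ref{one} also shortens the proof of B\"ohm's `half of the
Larson--Sweedler theorem' \cite[Theorem 6.3]{B}. We treat left bialgebroids.
The statement for a right bialgebroid $\A_R$ with a left integral is obtained
by taking $\A_L=(\A_R)^{op}_{cop}$.

Assume that $\A_L$ is \emph{finite}, that is, the bimodule of Definition
\ref{bgd} is finitely generated and projective on each side. Let ${}_*\A$
consist of the additive maps $h:A\to L$ with $h(s(l)a)=l\,h(a)$, and put
$a\ld h:=t(h(a\dii))\,a\di$.

\begin{defi}[{\cite[Section 6]{B}}]
An element $\U\in A$ is a \emph{non-degenerate right integral} if it has the
following two properties.
\begin{enumerate}
\item[i)] The maps $\A_*\to A$, $g\mapsto\U\lu g$ and ${}_*\A\to A$,
$h\mapsto\U\ld h$ are bijective.
\item[ii)] Let $\rho$ and $\bar\rho$ be the respective preimages of $1$, and
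put $S(a):=s\rho(\U\di a)\,\U\dii$ and
$\bar S(a):=t\bar\rho(\U\dii a)\,\U\di$. Then $e:=\gamma(\U)$ satisfies
\begin{equation}\label{int}
e\,(a\ot1)=e\,(1\ot Sa),\qquad e\,(1\ot a)=e\,(\bar Sa\ot1).
\end{equation}
\end{enumerate}
\end{defi}

\begin{theorem}[B\"ohm]
Let $\U$ be a non-degenerate right integral of a finite left bialgebroid. Then
$S$ is an antipode. Moreover $\U$ is a right integral of the Hopf algebroid
$(\A_L,S)$, meaning that $\U a=\U\,S(a\di)a\dii$ for all $a\in A$.
\end{theorem}

Non-degeneracy of $\U$ as an integral of the Hopf algebroid is, by definition,
property i).

\begin{proof}
The maps $a\mapsto e(1\ot a)$ and $a\mapsto e(a\ot1)$ are injective, having the
left inverses $x\ot y\mapsto s\rho(x)y$ and $x\ot y\mapsto t\bar\rho(y)x$. So
\eqref{int} gives $\bar S=S^{-1}$, and together with \eqref{tak} it gives
$St=s$. The map $S$ is anti-multiplicative because
$e(ab\ot1)=e(b\ot Sa)=e(1\ot Sb\,Sa)$.

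Next we repeat the argument of \cite[Lemma 6.2]{B}. For $g\in\A_*$, the actions
of $\rho*g$ and of $g(1)\rho(-)$ both send $\U$ to $s(g(1))$. These two elements
of $\A_*$ are therefore equal, that is, $g(b\lu\rho)=g(t\rho(b))$. By
projectivity $\A_*$ separates the elements of $A$, so
\[
b\lu\rho=t\rho(b)\qquad\text{for all }b\in A.
\]
In particular $Ss(l)=(\U s(l))\lu\rho$ lies in $t(L)$. The same argument in the
co-opposite bialgebroid, which exchanges $s,\rho,S$ with $t,\bar\rho,\bar S$,
gives $\bar St(L)\subseteq s(L)$. Thus $S$ is admissible. It is an antipode by
Proposition \ref{one}, since
\begin{align*}
\tau_S\gamma(a)&=s\rho(\U\di a\di)\,\U\dii a\dii\ot\U\diii
=\big((\U\di a)\lu\rho\big)\ot\U\dii\\
&=t\rho(\U\di a)\ot\U\dii=1\ot S(a).
\end{align*}
Finally, \eqref{int} gives $\gamma(\U a)=e\,(1\ot S(a\di)a\dii)$. Applying
$x\ot y\mapsto s\pi(x)y$ proves the last claim.
\end{proof}

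\end{document}
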